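\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\Card}{\mathrm{Card}}

\title{Refuting perfect matchings is hard in random $4$-regular graphs and in weak expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with an odd number $n$ of vertices. Austrin and Risse proved that if $G$ is a random $d$-regular graph and $d$ is at least about $15000$, then Sum-of-Squares and Polynomial Calculus need degree $\Omega(n/\log n)$ to show that $G$ has no perfect matching. They asked whether the problem remains hard for small degrees, in particular for $d=4$. We prove the same bound for every even $d\ge 4$, which is the best possible range, and also for regular factors of any odd degree. In fact, the bound for perfect matchings holds for every graph of bounded degree that satisfies a robust form of Tutte's condition. It also holds for every graph of odd order whose Laplacian eigenvalues satisfy $\mu_2\ge(1/2+\eps)\mu_n$, and here the constant $1/2$ is tight. The main tool is a growth inequality for the sets reached by short alternating paths, valid in all graphs.
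\end{abstract}

\section{Introduction}
Graphs are finite and simple, apart from the multigraphs used in Section~\ref{sreg}. We write $n$ for the order of $G$, $o(G)$ for its number of odd components, and $0=\mu_1\le\mu_2\le\cdots\le\mu_n$ for its Laplacian eigenvalues. A {\bf $t$-factor} is a spanning $t$-regular subgraph. The $t$-factors of $G$ are the solutions of the system $\Card(G,t)$ given by
$$x_e^2=x_e\quad (e\in E(G)),\qquad\qquad \sum_{e\ni v}x_e=t\quad (v\in V(G)).$$
The {\bf perfect matching formula} is $\PM(G)=\Card(G,1)$. When $n$ and $t$ are odd there is no solution, and we ask how hard it is to prove this algebraically.

A {\bf Sum-of-Squares} (SoS) refutation of equations $f_i=0$ is an identity $-1=\sum_i g_if_i+\sum_j h_j^2$ of real polynomials. A {\bf Polynomial Calculus} (PC) refutation derives $1$ from the $f_i$ by taking linear combinations and multiplying by variables. The {\bf degree} of a refutation is the largest degree of a summand in the first case, and of a line in the second. We call $\Card(G,t)$ {\bf $c$-hard} if every SoS refutation, and every PC refutation over a field of characteristic other than $2$, has degree at least $cn/\log n$.

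The basic lower bounds for parity arguments are due to Buss, Grigoriev, Impagliazzo and Pitassi~\cite{BGIP01} for PC and to Grigoriev~\cite{Grig01} for SoS. They apply to Tseitin formulas on expanders and, by reduction, to $\PM(K_n)$. Austrin and Risse extended them to sparse random graphs.

\begin{theorem}[Austrin and Risse~\cite{AuRi22}]\label{tar}
There is a constant $d_0$ such that for each even $d\ge d_0$ there is $c>0$ with the following property. If $G$ is a random $d$-regular graph of odd order and $t$ is odd with $1\le t<d$, then with high probability $\Card(G,t)$ is $c$-hard.
\end{theorem}

They estimate that their proof gives $d_0\approx 15000$. In \cite[Section 6.3]{AuRi22} they name the reduction of this degree as the main concrete open problem, and ask whether $\PM(G)$ is hard even for a random $4$-regular graph. Biswas and Nenadov later removed the randomness, but still require a large degree.

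\begin{theorem}[Biswas and Nenadov~\cite{BiNe25}]\label{tbn}
There are constants $d_0$ and $\eps_0>0$ such that the degree bound $\Omega(n/\log n)$ of Theorem~\ref{tar} holds for every $d$-regular graph of large odd order with $d\ge d_0$ whose non-trivial adjacency eigenvalues have absolute value less than $\eps_0d$.
\end{theorem}

Both proofs split the vertex set in two. A hard instance is embedded in one part, and the other part is used to match the remaining vertices. A graph of small degree leaves no room for such a splitting. We work instead with alternating paths, which keep the rest of the graph matched at all times.

For $D\subseteq V(G)$, let $N_G(D)$ be the set of vertices outside $D$ with a neighbor in $D$. The {\bf surplus} of $D$ is
$$\sigma_G(D)=|N_G(D)|-o(G[D]).$$
Recall that $G$ is {\bf factor-critical} if deleting any one vertex leaves a graph with a perfect matching. By Gallai's criterion (see \cite{LoPl86}), a graph of odd order is factor-critical exactly when $\sigma_G(D)\ge1$ for all non-empty $D\subsetneq V(G)$. For $0<\eps\le1$, we call a graph of odd order {\bf $\eps$-robust} if
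$$\sigma_G(D)\ge\eps\min\{|D|,\,n-|D|\}\qquad\text{for all } D\subsetneq V(G).$$
Kastner and Lyons~\cite{KaLy23} used a similar strengthening of Tutte's condition for infinite graphs. Our main theorem says that robustness alone forces hardness.

\begin{theorem}\label{main}
For all $\Delta$ and $\eps$ there is $c>0$ such that $\PM(G)$ is $c$-hard for every sufficiently large $\eps$-robust graph $G$ with maximum degree at most $\Delta$.
\end{theorem}

Let $\partial X$ denote the set of edges with exactly one end in $X$. For regular graphs without small non-trivial cuts, any fixed two-sided spectral gap suffices.

\begin{theorem}\label{reg}
For every even $d\ge4$ and $\eps>0$ there is $c>0$ with the following property. Let $G$ be a $d$-regular graph of sufficiently large odd order with $\mu_2\ge\eps$ and $\mu_n\le 2d-\eps$, and suppose that $|\partial X|>d$ whenever $2\le|X|\le n/2$. Then $\Card(G,t)$ is $c$-hard for every odd $t$ with $1\le t<d$.
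\end{theorem}

This answers the question of Austrin and Risse.

\begin{corollary}\label{rand}
Theorem~\ref{tar} holds with $d_0=4$.
\end{corollary}

The value $4$ is best possible. Indeed, $d$ must be even, and a $2$-regular graph of odd order has an odd cycle as a component. The alternating sum of the equations along this cycle is $2x_e=1$, which gives a refutation of degree $2$.

For large $n$, the cut condition in Theorem~\ref{reg} holds automatically if $\mu_2\ge1+\eps$ (see Section~\ref{sreg}). So the theorem covers all large Ramanujan graphs of odd order and fixed degree $d\ge6$. The system $\Card(G,d/2)$ is known as the even coloring formula, and Buss and Nordstr\"om~\cite[Open Problem 7.7]{BuNo21} asked whether it is hard for PC on expanders. Theorem~\ref{tbn} confirms this for strong expanders of large degree, and Theorem~\ref{reg} does so from degree $6$ on, when $n$ and $d/2$ are odd.

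The next result needs neither regularity nor a bound on the degrees.

\begin{theorem}\label{ratio}
For every $\eps>0$ there is $c>0$ such that $\PM(G)$ is $c$-hard for every connected graph $G$ of sufficiently large odd order with $\mu_2\ge(\frac12+\eps)\mu_n$.
\end{theorem}

The constant $\frac12$ cannot be lowered. The graph $K_{s,s+1}$ has $\mu_2/\mu_n=s/(2s+1)$, and subtracting the equations of one side from those of the other refutes $\PM(K_{s,s+1})$ in degree $1$. For $t=1$, Theorem~\ref{ratio} shows that any $\eps_0<1/3$ works in Theorem~\ref{tbn}. We do not remove the factor $\log n$ from any of these bounds.

\par\medskip
Section~\ref{slem} contains the lemmas on alternating paths. In Section~\ref{smain} we use them to prove an embedding theorem and Theorem~\ref{main}. Theorem~\ref{reg} and Corollary~\ref{rand} are proved in Section~\ref{sreg}, and Theorem~\ref{ratio} in Section~\ref{sratio}.

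\section{Lemmas on short alternating paths}\label{slem}

Given a matching $M$, we write $\bar v$ for the vertex matched to $v$. A vertex set is {\bf closed} if it is a union of edges of $M$. An {\bf even path} from $v_0$ to $v_j$ is a path $v_0\bar v_1v_1\cdots\bar v_jv_j$ with $j\ge0$, and $v_0,\dots,v_j$ are its {\bf even vertices}. A {\bf link} is a path $\bar v_1v_1\cdots\bar v_jv_j$ with $j\ge1$. In both cases $j$ is the {\bf weight} of the path.

In a non-bipartite graph an alternating walk need not contain an alternating path with the same ends, so expansion does not directly give short alternating paths. Cs\'oka and Lippner~\cite{CsLi17} obtained augmenting paths of length $O(\log^3n)$ in regular expanders, under a cut condition like that of Theorem~\ref{reg}. Ebrahimnejad, Nagda and Oveis Gharan~\cite{ENO22} obtained length $O(\log n)$ when the non-trivial eigenvalues have absolute value at most $d/11$. The following lemma will give logarithmic length with an arbitrarily small constant expansion.

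\begin{lemma}\label{grow}
Let $M$ be a matching of a graph $F$ that misses exactly one vertex $r$. Let $D_k$ be the set of vertices reached from $r$ by an even path of weight at most $k$. Then for all $k\ge0$ and odd $q\ge1$,
$$\sigma_F(D_k)\le 4\big(|D_{k+q}|-|D_k|\big)+\frac{|D_k|}{q}.$$
\end{lemma}

\begin{proof}
Write $q=2p+1$ and $\Lambda=D_{k+q}\setminus D_k$. For $v\in D_k$, let $P_v$ be an even path from $r$ to $v$ of least weight, and let $\tau(v)$ be this weight. Put
$$A=\{v\in D_k\setminus\{r\}:\bar v\notin D_{k+q}\}.$$
Suppose that $u\notin D_k$ is adjacent to $v\in D_k$. Either $\bar u$ is an even vertex of $P_v$, or $P_v$ can be extended by $u\bar u$. So $\bar u\in D_{k+1}$, and therefore $\bar u\in A\cup\Lambda$ or $u\in\Lambda$. Thus
\begin{equation}\label{nbr}
|N_F(D_k)|\le|A|+2|\Lambda|.
\end{equation}

A {\bf blossom} at $v\in A$ is a set $B\ni v$ such that $B\setminus\{v\}$ is closed and every vertex of $B$ is reached from $v$ by an even path in $F[B]$. Note that $r,\bar v\notin B$. Put $w(B)=(|B|-1)/2$, and let $B_v$ be a largest blossom at $v$ subject to
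\begin{equation}\label{budget}
\tau(v)+w(B_v)\le k+p.
\end{equation}
It exists because $\{v\}$ is a blossom. We need the following observation.
\begin{itemize}
\item[$(*)$] Let $P$ be an even path from $r$ of weight $j\le k+2p-w(B_v)$. If $P$ avoids $B_v$, then its last vertex has no neighbor in $B_v$. If $P$ meets $B_v$, then it first enters $B_v$ along the edge $\bar vv$.
\end{itemize}
Indeed, suppose that $P$ avoids $B_v$, and hence $\bar v$, and that its last vertex has a neighbor $z\in B_v$. Continue $P$ to $z$, follow backwards an even path from $v$ to $z$ in $F[B_v]$, and finish with $v\bar v$. This is an even path to $\bar v$ of weight at most $j+w(B_v)+1\le k+q$, contrary to $v\in A$. The second statement follows by applying the first to the initial segments of $P$, since $v\bar v$ is the only edge of $M$ leaving $B_v$.

\medskip\noindent{\bf Claim 1.} {\it If $w(B_v)\le p$, then no edge joins $B_v$ to $D_k\setminus B_v$.}

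Suppose that $u\in D_k\setminus B_v$ is adjacent to $z\in B_v$. By $(*)$, the path $P_u$ meets $B_v$ and has $v$ as an even vertex. Hence its last vertex $y$ in $B_v$ is even, and $P_u$ ends with $y\bar u_1u_1\cdots\bar u_ju_j$, where $u_j=u$ and $1\le j\le k-\tau(v)$. Add all the vertices $u_i,\bar u_i$ to $B_v$. The result is a blossom, because each $u_i$ is reached through $y$ and each $\bar u_i$ is reached through the edge $zu$. It satisfies (\ref{budget}), contrary to the choice of $B_v$.

\medskip
For each $v\in A$ choose a set $C_v$ with $v\in C_v\subseteq B_v$ such that $C_v\setminus\{v\}$ consists of $\min\{p,w(B_v)\}$ edges of $M$, and every vertex of $C_v$ lies on an even path from $v$ in $F[C_v]$. Such a set is obtained by adding edges of $M$ one at a time along even paths from $v$.

\medskip\noindent{\bf Claim 2.} {\it The sets $C_v$ are pairwise disjoint subsets of $D_{k+p}$.}

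By $(*)$ and (\ref{budget}), $P_v$ meets $B_v$ only in $v$, and so $B_v\subseteq D_{k+p}$. Now let $u,v\in A$ be distinct with $\tau(u)\le\tau(v)$. Then $v$ is not an even vertex of $P_u$. So by $(*)$, $P_u$ avoids $B_v$, and hence also $\bar v$. Moreover $\bar v\notin B_u$, as $B_u\subseteq D_{k+p}$, and thus $v\notin B_u$.

Suppose that $C_v$ meets $B_u$. Take an even path $Q$ from $v$ in $F[C_v]$ that meets $B_u$, and let $z$ be its first vertex in $B_u$. We have $z\ne u$ because $u\notin B_v$. So $\bar z\in B_u$, and $Q$ enters $z$ along an edge outside $M$. Follow $P_u$, then an even path from $u$ to $z$ in $F[B_u]$, then $Q$ backwards to $v$, and finally $v\bar v$. This is an even path to $\bar v$ of weight at most $\tau(u)+w(B_u)+p+1\le k+q$, a contradiction.

\medskip
If $w(B_v)>p$, then $|C_v|=q$. By Claim 2 this happens for at most $(|D_k|+|\Lambda|)/q$ vertices $v$. For the other $v\in A$ the sets $B_v=C_v$ are disjoint, and all but at most $|\Lambda|$ of them lie in $D_k$. By Claim 1, each one that does is an odd component of $F[D_k]$. Hence $o(F[D_k])\ge|A|-2|\Lambda|-|D_k|/q$, and the lemma follows from (\ref{nbr}).
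\end{proof}

We will use Lemma~\ref{grow} in the following form. If $0<\alpha\le1$ and $q$ is the least odd integer with $q\ge4/\alpha$, then
\begin{equation}\label{step}
\sigma_F(D_k)\ge\frac{\alpha}{2}|D_k|\qquad\text{implies}\qquad|D_{k+q}|\ge\Big(1+\frac{\alpha}{16}\Big)|D_k|.
\end{equation}

In the rest of this section and in Section~\ref{smain}, $G$ is an $\eps$-robust graph with vertex set $V$ and maximum degree at most $\Delta$. We assume that $n$ is large in terms of all constants, and put $m=\eps n/20$. For $0<\alpha\le1$, a set $U\subseteq V$ is {\bf $\alpha$-expanding} if
$$\sigma_{G[U]}(D)\ge\alpha|D|\qquad\text{for all }D\subseteq U\text{ with }|U\setminus D|\ge m.$$
In particular, $V$ is $(\eps^2/20)$-expanding. We also note that
\begin{equation}\label{giant}
\text{if $|S|\le4m$, then $G-S$ has a component with more than $n/2$ vertices.}
\end{equation}
Otherwise some union $D$ of components has $n/4\le|D|\le n/2$, and then $|S|\ge\sigma_G(D)\ge\eps n/4>4m$.

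The next lemma adapts the usual pruning argument for expanders (see \cite{Kriv19}) to the surplus.

\begin{lemma}\label{prune}
Let $U$ be $\alpha$-expanding, let $W\subseteq U$, and let $M$ be a perfect matching of $G[U\setminus W]$. Then there is a closed $(\alpha/4)$-expanding set $U'\subseteq U\setminus W$ with $|U\setminus U'|\le6|W|/\alpha$.
\end{lemma}

\begin{proof}
Start with $U_1=U\setminus W$. If $U_i$ is not $(\alpha/4)$-expanding, choose $X_i\subseteq U_i$ with $|U_i\setminus X_i|\ge m$ and $\sigma_i:=\sigma_{G[U_i]}(X_i)<\alpha|X_i|/4$. Let $S_i=N_{G[U_i]}(X_i)$, let $Y_i$ be the smallest closed set containing $X_i\cup S_i$, and put $U_{i+1}=U_i\setminus Y_i$. Each odd component of $G[X_i]$ has a vertex matched into $S_i$. So at most $\sigma_i$ vertices of $S_i$ are not matched into $X_i$, and
\begin{equation}\label{yi}
|Y_i\setminus X_i|\le|S_i|+\sigma_i\le o(G[X_i])+\frac{\alpha}{2}|X_i|.
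\end{equation}
The process ends with a closed $(\alpha/4)$-expanding set $U'$. We may assume that it makes at least one step. Then $X=\bigcup_i X_i$ satisfies $|U\setminus X|\ge m$, by the choice of the last $X_i$. No edge joins two different sets $X_i$, and $N_{G[U]}(X)\subseteq W\cup\bigcup_i(Y_i\setminus X_i)$. So (\ref{yi}) gives
$$\alpha|X|\le\sigma_{G[U]}(X)\le|W|+\frac{\alpha}{2}|X|.$$
Thus $|X|\le2|W|/\alpha$, and by (\ref{yi}) again, $|U\setminus U'|\le|W|+\frac52|X|\le6|W|/\alpha$.
\end{proof}

\begin{lemma}\label{link}
For each $\alpha$ there is an integer $\ell=O_\alpha(\log n)$ such that the following hold whenever $U$ is $\alpha$-expanding, $M$ is a perfect matching of $G[U]$, and $X,Y\subseteq U$.
\\$(i)$ If $|X|\ge4/\alpha$, then all but at most $m$ vertices of $U$ are reached from $X$ by a link in $G[U]$ of weight at most $\ell$.
\\$(ii)$ If $|U|\ge n-m$ and $|X|,|Y|\ge\ell$, then $G[U]$ has a link from $X$ to $Y$ of weight at most $\ell$.
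\end{lemma}

\begin{proof}
(i) Obtain $F$ from $G[U]$ by adding a vertex $r$ joined to all of $X$, and define $D_k$ as in Lemma~\ref{grow}. For $k\ge1$ we have $|D_k|\ge|X|\ge4/\alpha$. So as long as $|U\setminus D_k|\ge m$,
$$\sigma_F(D_k)\ge\sigma_{G[U]}(D_k\setminus\{r\})-1\ge\alpha|D_k|-2\ge\frac{\alpha}{2}|D_k|.$$
By (\ref{step}), we get $|U\setminus D_k|<m$ for some $k=O_\alpha(\log n)$.

(ii) Let $\ell_0$ be the bound just obtained, with $\alpha/4$ in place of $\alpha$, and set $\ell=\lceil40\ell_0/\alpha\rceil$. Suppose that there is no link from $X$ to $Y$ of weight at most $3\ell_0$.

Fix an ordering of $V$. For each $z$ reached from $X$ by a link of weight at most $\ell_0$, let $P_z$ be the lexicographically first among the links of least weight from $X$ to $z$. Call an edge of $M$ {\bf heavy} if it lies on more than $n/2$ of the links $P_z$, and {\bf light} otherwise. There are at most $2\ell_0$ heavy edges. By Lemma~\ref{prune} there is a closed $(\alpha/4)$-expanding set $U'\subseteq U$ that avoids them, with $|U\setminus U'|\le24\ell_0/\alpha\le m$. Then $|Y\cap U'|\ge16/\alpha$. Let $R$ be the set of $z\in U'$ for which $P_z$ is defined and $G[U']$ has a link $Q_z$ from $Y$ to $z$ of weight at most $\ell_0$. By (i), $|V\setminus R|\le4m$.

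We claim that if $z,z'\in R$ are adjacent, then $P_z$ and $P_{z'}$ both contain a light edge, and their first light edges coincide. Let $F$ be the subgraph induced by the vertices of $P_z$, $P_{z'}$ and $Q_z$, with two new vertices $r_X$ and $r_Y$ joined to its vertices in $X$ and in $Y$, respectively. An augmenting path in $F$ would give a link from $X$ to $Y$ of weight at most $3\ell_0$. So $M$ restricts to a maximum matching of $F$.

Let $D$ be the set of vertices missed by some maximum matching of $F$. It contains every even vertex of the three even paths $r_XP_z$, $r_XP_{z'}$ and $r_YQ_z$. In particular $z$ and $z'$ lie in one component $K$ of $F[D]$. By the Gallai--Edmonds theorem \cite{LoPl86}, a maximum matching matches all but exactly one vertex of $K$ inside $K$. Let $v$ be this vertex for $M$. None of the three paths can enter $K$ along an edge outside $M$, since the preceding vertex would lie in $D\setminus K$. If $v$ were $r_X$ or $r_Y$, then a path starting at the other of these two vertices could not enter $K$ at all. So $v$ is matched, and each of the three paths enters $K$ along $\bar vv$ and stays there. The edge $\bar vv$ is light, since it lies on $Q_z$. Exchanging the initial segments of $P_z$ and $P_{z'}$ up to $\bar v$ again gives links to $z$ and $z'$. By the choice of $P_z$ and $P_{z'}$, these two segments are equal, and the claim follows.

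By (\ref{giant}), $G[R]$ has a component with more than $n/2$ vertices. So one light edge lies on more than $n/2$ of the links $P_z$, a contradiction.
\end{proof}

The last lemma surrounds an unmatched vertex by a small set $Z$, in such a way that a few deletions outside $Z$ cannot cut the vertex off.

\begin{lemma}\label{zone}
For all $\alpha$ and $a\ge1$ there is $b=b(\alpha,a,\Delta)$ with the following property. Let $U$ be $\alpha$-expanding with $|U|\ge n-m$, and let $4/\alpha\le s\le n/(2b)$. Let $M$ be a matching of $G[U]$ that misses a vertex $r$ and at most one other vertex, the latter at distance more than $b\log s$ from $r$ in $G$. Then there are sets $Z$ and $T$ with $r\in Z\subseteq T\subseteq U$ such that
\\$(i)$ $Z\setminus\{r\}$ and $T\setminus\{r\}$ are closed, $|Z|\le4\Delta s$, $|T|\le bs$, and $T$ lies within distance $b\log s$ of $r$;
\\$(ii)$ for every closed $W\subseteq T\setminus Z$ with $|W|\le\alpha s/4$, at least $as$ vertices are reached from $r$ by even paths in $G[T\setminus W]$.
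\end{lemma}

\begin{proof}
With $q$ as in (\ref{step}), put
$$k_0=q\left\lceil\frac{\log s}{\log(1+\alpha/16)}\right\rceil,\qquad k_1=q\left\lceil\frac{\log a}{\log(1+\alpha/16)}\right\rceil.$$
Choose $b\ge2(\Delta+1)^{k_1+1}$ so that $2(k_0+k_1)+1\le b\log s$ for all $s\ge4$. Let $F$ be $G[U]$ with the other missed vertex deleted, if there is one, and define $D_j$ in $F$. Every $v\in D_{j+1}\setminus D_j$ has $\bar v$ adjacent to a vertex of $D_j$, so $|D_{j+1}|\le(\Delta+1)|D_j|$. Note also that the expansion condition for $U$ applies to every subset of size at most $n/2$.

For $j\le k_0$ the deleted vertex has no neighbor in $D_j$, so $\sigma_F(D_j)\ge\alpha|D_j|$ as long as $|D_j|<s$. By (\ref{step}), the least $k$ with $|D_k|\ge s$ is at most $k_0$. It satisfies $|D_k|\le(\Delta+1)s$. Obtain $Z$ from $D_k$, and $T$ from $D_{k+k_1}$, by adding $\bar v$ for each member $v\ne r$. Then (i) holds.

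Given $W$, define the sets $D'_j$ in the same way in $F-W$. Even paths from $r$ of weight at most $k$ lie in $Z$, so $D'_k=D_k$. For $k\le j\le k+k_1$ we have $D'_j\subseteq T$ and
$$\sigma_{F-W}(D'_j)\ge\alpha|D'_j|-|W|-1\ge\frac{\alpha}{2}|D'_j|.$$
By (\ref{step}), $|D'_{k+k_1}|\ge as$. The corresponding paths lie in $T\setminus W$, which proves (ii).
\end{proof}

\section{Proofs of an embedding theorem and the main theorem}\label{smain}

As in \cite{AuRi22}, we place a worst-case instance inside $G$. We do not need a subdivision of it, since the paths representing adjacent edges may overlap. The paths will be chosen by the following theorem, which has also been used to find disjoint paths in expanders in \cite{BHHS26}.

\begin{theorem}[Haxell~\cite{Haxe95}]\label{hax}
Let $\mathcal F_e$, $e\in E$, be finitely many finite families of sets of size at most $k$. Suppose that for each non-empty $I\subseteq E$, no set of at most $2k|I|$ elements meets every member of $\bigcup_{e\in I}\mathcal F_e$. Then one can choose a member of each $\mathcal F_e$ so that the chosen sets are pairwise disjoint.
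\end{theorem}

\begin{theorem}\label{embed}
There is $c_1=c_1(\Delta,\eps)>0$ such that the following holds for every graph $H$ of odd order at most $c_1n/\log n$ and maximum degree at most $3$. One can identify $V(H)$ with the set of vertices missed by some matching $M^*$ of $G$, and join the ends of each $e\in E(H)$ by an $M^*$-augmenting path $P_e$, so that $P_e$ and $P_f$ are vertex-disjoint whenever $e$ and $f$ have no common end.
\end{theorem}

\begin{proof}
Since $G$ is factor-critical, it has a matching $M$ that misses a single vertex $r_0$. Let $|V(H)|=2h+1$, where we may assume that $h\ge1$. Put $\alpha=\eps^2/320$, so that $V$ is $16\alpha$-expanding. Take $\ell$ from Lemma~\ref{link}, put
$$s=\lceil300\ell/\alpha^2\rceil=O(\log n),\qquad a=10\Delta/\alpha,$$
and take $b$ from Lemma~\ref{zone}. By choosing $c_1$ small, we can make $hs/m$ smaller than any given constant.

\medskip\noindent{\bf Step 1: creating terminals.}
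Apply Lemma~\ref{zone} to $V$, $M$ and $r_0$, with $hs$ in place of $s$. This gives sets $Z_{r_0}\subseteq T_{r_0}$. Put $A_0=T_{r_0}$ and $M_0=M$. We construct $M$-closed sets $A_1,\dots,A_{2h}$, each of size at most $(2b+2)s$, so that $A_0,\dots,A_{2h}$ are pairwise disjoint.

Suppose that $A_0,\dots,A_{i-1}$ are given. Their union has size $O(hs)$, so Lemma~\ref{prune} gives an $M$-closed $4\alpha$-expanding set $U_i$ that avoids them, with $|U_i|\ge n-m$. Fix $X\subseteq U_i$ of size $\lceil4/\alpha\rceil$. Only $(\log n)^{O(1)}$ vertices lie within distance $2b\log s$ of $X$. So by Lemma~\ref{link}(i), $G[U_i]$ has a link $Q_i$ of weight at most $\ell$ whose ends $r,r'$ are at distance more than $2b\log s$ in $G$. The matching $M_i=M\mathbin{\triangle}E(Q_i)$, restricted to $U_i$, misses exactly $r$ and $r'$. Lemma~\ref{zone} gives sets $Z_r\subseteq T_r$ and $Z_{r'}\subseteq T_{r'}$ in $U_i$, and $T_r\cap T_{r'}=\emptyset$ by the distance bound. Put $A_i=V(Q_i)\cup T_r\cup T_{r'}$. Since $M_i$ and $M$ agree outside $V(Q_i)$, both $A_i$ and $V(Q_i)\cup Z_r\cup Z_{r'}$ are $M$-closed.

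We call $r_0$ and the ends of $Q_1,\dots,Q_{2h}$ the {\bf terminals}. Their sets $T_r$ are pairwise disjoint.

\medskip\noindent{\bf Step 2: selecting terminals.}
Let $W$ be the union of all the sets $Z_r$ and $V(Q_i)$. Then
$$|W|\le4\Delta hs+2h(2s+8\Delta s)\le24\Delta hs.$$
By Lemma~\ref{prune} there is an $M$-closed $4\alpha$-expanding set $U\subseteq V\setminus W$ with
\begin{equation}\label{loss}
|V\setminus U|\le 9\Delta hs/\alpha<ahs.
\end{equation}
Every $M_i$ agrees with $M$ on $U$. For a terminal $r\in A_i$, let $X_r$ be the set of vertices of $T_r\cap U$ adjacent to the last vertex of some $M_i$-even path from $r$ in $G[T_r\setminus U]$. Call $r$ {\bf poor} if $|X_r|\le\alpha s/8$.

Suppose that $r$ is poor, and delete $X_r$ and the vertices matched to it. An even path from $r$ in the rest of $T_r$ cannot meet $U$, because its first vertex in the closed set $U$ would lie in $X_r$. So Lemma~\ref{zone}(ii) gives $|T_r\setminus U|\ge as$, and even $|T_r\setminus U|\ge ahs$ if $r=r_0$. By (\ref{loss}), $r_0$ is not poor and fewer than $h$ terminals are poor.

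Choose $h$ of the links $Q_i$ that have no poor end, and let $M^*$ be the symmetric difference of $M$ with these links. It misses exactly $2h+1$ terminals, none of them poor, and we identify them with the vertices of $H$ in any way. Note that $M^*$ agrees with $M$ on $U$ and on $A_0$, and with $M_i$ on each chosen $A_i$.

\medskip\noindent{\bf Step 3: joining terminals.}
For $e=uv\in E(H)$, let $\mathcal F_e$ consist of the vertex sets of the links in $G[U]$ from $X_u$ to $X_v$ of weight at most $\ell$. We verify the hypothesis of Theorem~\ref{hax} with $k=2\ell$.

Let $I\subseteq E(H)$ be non-empty, and let $W'\subseteq U$ have size at most $4\ell|I|$. Apply Lemma~\ref{prune} to $U$ and the smallest closed set containing $W'$. We get a closed $\alpha$-expanding set $U'\subseteq U\setminus W'$ with $|U\setminus U'|\le12\ell|I|/\alpha$. As $|I|\le5h$, it follows from (\ref{loss}) that $|U'|\ge n-m$. If $u\in V(H)$ and $|X_u\cap U'|<\ell$, then
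$$|X_u\setminus U'|>\alpha s/8-\ell\ge36\ell/\alpha.$$
The sets $X_u$ are disjoint, so there are fewer than $|I|/3$ such vertices $u$. They cannot cover all edges of $I$. Hence some $uv\in I$ has $|X_u\cap U'|\ge\ell$ and $|X_v\cap U'|\ge\ell$, and Lemma~\ref{link}(ii) gives a member of $\mathcal F_{uv}$ that avoids $W'$.

By Theorem~\ref{hax} we can choose pairwise disjoint links, one for each $e=uv\in E(H)$. Extend the link of $e$ to $u$ through $T_u\setminus U$ and to $v$ through $T_v\setminus U$, using the definition of $X_u$ and $X_v$. The result is an $M^*$-augmenting path $P_e$. Since $U$ and the sets $T_u\setminus U$ are pairwise disjoint, these paths are as required.
\end{proof}

The {\bf Tseitin formula} of a graph $\Gamma$ has a Boolean variable $z_e$ for each edge. It prescribes the parity of $\sum_{e\ni v}z_e$ at each vertex $v$, with an odd number of these parities equal to $1$.

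\begin{theorem}[\cite{BGIP01,Grig01}, see also \cite{Scho08}]\label{tse}
If $\Gamma$ ranges over a family of regular expanders of fixed degree, then refuting a Tseitin formula of $\Gamma$ needs degree $\Omega(|V(\Gamma)|)$ in SoS, and in PC over every field of characteristic other than $2$.
\end{theorem}

Let $\mathcal P$ and $\mathcal Q$ be systems in Boolean variables in which every equation involves $O(1)$ variables. We say that $\mathcal P$ {\bf reduces} to $\mathcal Q$ if each variable of $\mathcal Q$ can be replaced by a Boolean function of $O(1)$ variables of $\mathcal P$, so that each equation of $\mathcal Q$ becomes a consequence of $O(1)$ equations of $\mathcal P$. Such a consequence is a combination, with multipliers of bounded degree, of these equations and the Boolean axioms. So substitution turns an SoS or PC refutation of $\mathcal Q$ of degree $k$ into one of $\mathcal P$ of degree $O(k)$.

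\begin{proof}[\bf Proof of Theorem~\ref{main}]
Take a cubic expander $\Gamma$ on $g=\Omega(n/\log n)$ vertices with $3g+1\le c_1n/\log n$. Fix a vertex $v_0$ and an edge $e_0$ at $v_0$. Prescribe parity $0$ at $v_0$ and parity $1$ elsewhere. As $g$ is even, this is a Tseitin formula. Obtain $H$ from $\Gamma$ by replacing each vertex by a triangle and subdividing $e_0$ once. Then $H$ has odd order $3g+1$ and maximum degree $3$.

The Tseitin formula reduces to $\PM(H)$ as follows. Give each old edge $e\ne e_0$ the value $z_e$. Give the half of $e_0$ on the side of $v_0$ the value $1-z_{e_0}$, and the other half the value $z_{e_0}$. Give an edge of a triangle the value $1$ exactly when the outer edges at both of its ends have value $0$. The Tseitin equation at $v$ says that one or three outer edges of the triangle of $v$ have value $1$. In either case the three vertices of the triangle are covered exactly once. The subdividing vertex is always covered exactly once.

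Next we reduce $\PM(H)$, with variables $y_e$, to $\PM(G)$. Take $M^*$ and the paths $P_e$ from Theorem~\ref{embed}. For $f\in E(G)$ let
$$x_f\equiv[f\in M^*]+\sum_{e:\,f\in E(P_e)}y_e\pmod2,$$
where $[\,\cdot\,]$ is $1$ if the statement holds and $0$ otherwise. For $v\in V(G)$, let $E_v$ be the set of $e\in E(H)$ with $v\in V(P_e)$. Any two edges of $E_v$ meet, so $E_v$ is a star or a triangle and $|E_v|\le3$. Thus each $x_f$ depends on at most three variables. The equations of $\PM(H)$ at the ends of the edges of $E_v$ imply that $y_e=1$ for at most one $e\in E_v$. If $v\in V(H)$, then $E_v$ consists of all edges of $H$ at $v$, and there is exactly one such $e$. If there is such an $e$, then $x$ agrees at $v$ with the matching $M^*\mathbin{\triangle}E(P_e)$, which covers $v$. Otherwise $x$ agrees at $v$ with $M^*$, which then covers $v$. So the equation of $\PM(G)$ at $v$ holds.

The result now follows from Theorem~\ref{tse}.
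\end{proof}

\section{Odd factors of regular graphs}\label{sreg}

We first give a criterion for robustness in terms of edges. Parallel edges are counted with multiplicity in degrees and cuts, and they do not affect the surplus.

\begin{lemma}\label{crit}
Let $F$ be a loopless $d$-regular multigraph of odd order $N$, and let $0<\gamma\le1$. Suppose that
\\$(a)$ $|\partial X|\ge\gamma|X|$ whenever $|X|\le N/2$;
\\$(b)$ every $2$-coloring of $V(F)$ has at least $\gamma N$ monochromatic edges;
\\$(c)$ $|\partial X|>d$ whenever $|X|$ is odd and $3\le|X|\le N/2$.
\\Then $F$ is $\eps$-robust for some $\eps=\eps(d,\gamma)>0$.
\end{lemma}

\begin{proof}
Let $D$ be a non-empty proper subset of $V(F)$. Put $S=N_F(D)$, $R=V(F)\setminus(D\cup S)$ and $\sigma=\sigma_F(D)$. Let $I$ be the set of isolated vertices of $F[D]$, and let $J=D\setminus I$. Writing $e(\cdot,\cdot)$ and $e(\cdot)$ for the numbers of edges between and inside sets, put $\beta=e(J,S)+e(S,R)+e(S)$.

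Every edge between two of the sets $J$, $R$ and $I\cup S$ is counted in $\beta$. By (a), the two smaller of these sets have size at most $\beta/\gamma$ each. If the largest is $J$ or $R$, then $\min\{|D|,N-|D|\}\le2\beta/\gamma$. If it is $I\cup S$, give $S$ one color and all other vertices the other. Then (b) yields $\gamma N\le\beta+2d\beta/\gamma$. In all cases
\begin{equation}\label{beta}
\beta\ge\frac{\gamma^2}{3d}\min\{|D|,N-|D|\}>0.
\end{equation}

Counting the edges at $S$ gives
\begin{equation}\label{count}
d\sigma=\sum_K\big(|\partial K|-d\,[\,|K|\text{ is odd}\,]\big)+e(S,R)+2e(S),
\end{equation}
where $K$ runs over the components of $F[D]$. A single vertex contributes $0$ to the sum. By (c), every other component contributes at least $|\partial K|/(d+1)$, except possibly one odd component $K_0$ with more than $N/2$ vertices. Hence
\begin{equation}\label{sig}
d(\sigma+1)\ge\frac{\beta}{d+1}.
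\end{equation}
In particular $\sigma\ge0$, and $\sigma>0$ if $K_0$ does not exist. Suppose that $\sigma=0$. Then $|D|+|S|$ is even, so $|R|$ is odd. Also $|R|<N/2$, since $K_0$ exists. Thus $e(S,R)=|\partial R|\ge d$, and (\ref{count}) gives $d\sigma\ge|\partial K_0|>0$, a contradiction. So $\sigma\ge1$ and $2\sigma\ge\sigma+1$. The lemma follows from (\ref{beta}) and (\ref{sig}).
\end{proof}

We will use the standard inequalities
\begin{equation}\label{cut}
\mu_2\frac{|X|(n-|X|)}{n}\le|\partial X|\le\mu_n\frac{|X|(n-|X|)}{n}.
\end{equation}
They justify the remark made after Corollary~\ref{rand}. If $G$ is $d$-regular with $d\ge4$ and $2\le|X|<d$, then $|\partial X|\ge|X|(d+1-|X|)>d$. If $d\le|X|\le n/2$ and $\mu_2\ge1+\eps$, then $|\partial X|\ge(1+\eps)d(1-d/n)>d$ for large $n$.

\begin{proof}[\bf Proof of Theorem~\ref{reg}]
We may assume that $\eps\le1$. By (\ref{cut}), $|\partial X|\ge\eps|X|/2$ whenever $|X|\le n/2$, and every cut has at most $dn/2-\eps n/4$ edges. So $G$ satisfies the hypotheses of Lemma~\ref{crit} with $\gamma=\eps/4$, and the case $t=1$ follows from Theorem~\ref{main}. The substitution $x_e\mapsto1-x_e$ exchanges $t$ and $d-t$. So it remains to treat $3\le t\le d/2$.

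We use a form of the classical reduction of factors to perfect matchings (see \cite{LoPl86}). Replace each vertex $v$ by a {\bf block} $K_{t,d}$, whose sides are $t$ {\bf copies} $v^1,\dots,v^t$ and $d$ {\bf ports} $e_v$, one for each edge $e$ at $v$. For each $e=uv$, join $e_u$ to $e_v$ by $d-t$ parallel edges. This gives a $d$-regular multigraph $F$ of odd order $N=(d+t)n$. The perfect matching formula of its underlying simple graph, with variables $y$, reduces to $\Card(G,t)$ by $x_e=1-y_{e_ue_v}$. Indeed, the equations of the block of $v$ imply $\sum_{e\ni v}x_e=t$. By Theorem~\ref{main}, it suffices to verify (a), (b) and (c) for $F$, with some $\gamma$ depending only on $d$ and $\eps$.

(a) Let $|X|\le N/2$, and let $X_0$ be the set of vertices of $G$ whose blocks lie in $X$. Then $|X_0|\le n/2$. At most $|\partial X|$ blocks are split by $X$. Each edge of $G$ leaving $X_0$ either ends at a vertex whose block is split, or gives an edge of $\partial X$. Hence $\eps|X_0|/2\le(d+1)|\partial X|$. Together with $|X|\le2d(|X_0|+|\partial X|)$, this gives (a).

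(b) Given a $2$-coloring of $F$, give each $v\in V(G)$ the color of $v^1$. At least $\eps n/4$ edges $e=uv$ of $G$ are monochromatic. For each of them the path $u^1e_ue_vv^1$ has a monochromatic edge, and these paths are edge-disjoint.

(c) Suppose that $|X|$ is odd, $3\le|X|\le N/2$ and $|\partial X|\le d$. Note that $G$ is $d$-edge-connected, and so $G-v$ is connected for every $v$.

Assume first that $X$ separates two copies of some vertex $v$. They are joined by $d$ edge-disjoint paths of length $2$, and these paths must contain all of $\partial X$. Deleting the copies of $v$ leaves a connected graph with more than $N/2$ vertices and no edge of $\partial X$. So $X$ consists of copies of $v$, and $|\partial X|=d|X|>d$, a contradiction.

Hence there is a set $X_0\subseteq V(G)$ such that the copies in $X$ are exactly the copies of the vertices of $X_0$. Each edge of $G$ leaving $X_0$ accounts for at least $\min\{t,d-t\}\ge3$ edges of $\partial X$ at its two ports. So $X_0=V(G)$ or $X_0=\emptyset$. In the first case, at least $N/2>d$ ports lie outside $X$, and each has a neighbor in $X$. In the second case $X$ consists of ports. An edge of $G$ then accounts for $d$ edges of $\partial X$ if one of its ports is in $X$, and for $2t$ edges if both are. Since $|X|$ is odd and at least $3$, there is an edge of the first kind and another edge of either kind. In both cases $|\partial X|>d$, a contradiction.
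\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{rand}]
Fix an even $d\ge4$. Friedman~\cite{Frie08} proved that with high probability all non-trivial adjacency eigenvalues have absolute value at most $2\sqrt{d-1}+o(1)$. This is less than $d-\frac12$, so $\mu_2\ge\frac12$ and $\mu_n\le2d-\frac12$. By (\ref{cut}), $|\partial X|>d$ whenever $4d<|X|\le n/2$. With high probability, every set $X$ of at most $4d$ vertices spans at most $|X|$ edges (see \cite{Worm99}). Then $|\partial X|\ge3(d-2)>d$ for $3\le|X|\le4d$. Finally, $|\partial X|\ge2d-2>d$ for $|X|=2$. So Theorem~\ref{reg} applies.
\end{proof}

\section{Graphs with Laplacian eigenratio above one half}\label{sratio}

We need two known results. The first was derived from the separation inequality of Haemers~\cite{Haem95}.

\begin{theorem}[Gu and Liu~\cite{GuLi22}]\label{gl}
Let $G$ be a graph with at least one edge.
\\$(i)$ If $V(G)$ is partitioned into $X$, $S$ and $Y$, where $1\le|X|\le|Y|$ and no edge joins $X$ to $Y$, then $2\mu_2|X|\le(\mu_n-\mu_2)|S|$.
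\\$(ii)$ If $n$ is odd and $\mu_2\ge\mu_n/2$, then $G$ is factor-critical.
\end{theorem}

\begin{theorem}[Marcus, Spielman and Srivastava~\cite{MSS15}]\label{mss}
Let $u_1,\dots,u_k$ be real vectors with $\sum_iu_iu_i^{T}=I$ and $\|u_i\|^2\le\delta$ for all $i$. Then the indices can be split into two classes so that the sum of $u_iu_i^T$ over each class has norm at most $(1/\sqrt2+\sqrt\delta)^2$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{ratio}]
Clearly $\eps\le\frac12$. We first pass to a subgraph of bounded degree by repeated halving, a standard use of Theorem~\ref{mss}. Put $K=(160/\eps)^2$, and suppose that $\mu_2\ge K$. Let $L$ be the Laplacian matrix, acting on the vectors with sum zero. Apply Theorem~\ref{mss} to the vectors $L^{-1/2}(\mathbf 1_u-\mathbf 1_v)$ for $uv\in E(G)$, with $\delta=2/\mu_2$. The two sums add up to $I$, so either class gives a spanning subgraph whose Laplacian $L'$ satisfies
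$$\frac{1-\theta}{2}L\preceq L'\preceq\frac{1+\theta}{2}L,\qquad\text{where }\theta=\frac{8}{\sqrt{\mu_2}}\le\frac14.$$
Repeat this until $\mu_2<K$. Each step multiplies $\mu_2$ by at most $5/8$, so the values of $\theta$ sum to at most $40/\sqrt K=\eps/4$. Each step multiplies $\mu_2/\mu_n$ by at least $1-2\theta$. So the final graph has $\mu_2/\mu_n\ge(1+\eps)/2$ and maximum degree at most $\mu_n<2K$. Setting the variables of the deleted edges to $0$ turns a refutation of $\PM(G)$ into a refutation for this subgraph, without increasing the degree. So we may assume that $G$ is this subgraph. By Theorem~\ref{main}, it is enough to show that $G$ is $(\eps/3)$-robust.

We now have $\mu_n-\mu_2\le(1-\eps)\mu_2$. Thus the conclusion of Theorem~\ref{gl}(i) implies
\begin{equation}\label{sep}
2|X|\le(1-\eps)|S|.
\end{equation}
Let $D$ be a non-empty proper subset of $V(G)$, and put $S=N_G(D)$, $R=V(G)\setminus(D\cup S)$ and $k=o(G[D])$. By (\ref{sep}), $\min\{|D|,|R|\}\le|S|/2$, and so
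$$|S|\ge\tfrac23\min\{|D|,n-|D|\}.$$
If $k\ge2$, then the components of $G-S$ can be split into two groups with at least $(k-1)/2$ vertices each. So (\ref{sep}) gives $k-1\le(1-\eps)|S|$, which is also true for $k\le1$. Hence $\sigma_G(D)+1\ge\eps|S|$. By Theorem~\ref{gl}(ii) we have $\sigma_G(D)\ge1$. Therefore
$$\sigma_G(D)\ge\frac{\eps}{2}|S|\ge\frac{\eps}{3}\min\{|D|,n-|D|\},$$
as required.
\end{proof}

\end{document}
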